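# A short proof of the semiclassical Bohr–van Leeuwen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Savoie's theorem on the zero-field susceptibility of an ideal Fermi gas in a periodic potential. It covers the thermodynamic limit, the equivalence of ensembles and the semiclassical expansion. The only substantial input is the Feynman–Kac–Itô formula in a finite box. One identity in the original statement is false when the Landé factor is nonzero, and we prove its corrected forms. The proof applies to every bounded periodic potential and improves the remainder.

## 1. Setting and results

### 1.1 Definitions

Fix $\beta>0$ and a Landé factor $g\in\mathbb R$, and put $\gamma=g/4$. Let $h>0$ be the semiclassical parameter. Let $V:\mathbb R^3\to\mathbb R$ be bounded, Borel and $\mathbb Z^3$-periodic, and put $M=\sup V-\inf V$. Write $\Lambda_L=(-L/2,L/2)^3$ and $\Omega=\Lambda_1$. On $L^2(\Lambda_L)$, with Dirichlet conditions, let
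$$H_L(b)=\tfrac12(-ih\nabla-b\,\mathbf a)^2+V,\qquad \mathbf a(x)=\tfrac12(-x_2,x_1,0).$$
Here $b=qB/c$. **We omit the common factor $(q/c)^2$ from all susceptibilities.**

Let $S$ be the set of allowed spin directions. It is $\{+\}$ or $\{-\}$ for a gas with fixed spin, and $\{+,-\}$ for the full spin-½ gas. The one-particle Hamiltonian is
$$H_L^S(b)=\bigoplus_{s\in S}\big(H_L(b)+s\gamma hb\big).$$
Let $y_j(b)>0$ be the eigenvalues of $e^{-\beta H_L^S(b)}$. The fermionic partition functions and the pressure are
$$Z_n(b)=\sum_{j_1<\dots<j_n}y_{j_1}\cdots y_{j_n},\qquad e^{\beta L^3P_L(z,b)}=\sum_{n\ge0}Z_n(b)z^n=\prod_j(1+zy_j).$$
At zero field, the density and the two susceptibilities are
$$\rho_L(z)=\beta z\,\partial_zP_L(z,0),\qquad \chi_L(z)=\partial_b^2P_L(z,0),\qquad \chi^{\rm can}_{L,N}=\frac{(\log Z_N)''(0)}{\beta L^3}.$$
Put $P_\infty=\lim_{L\to\infty}P_L$, and define $\rho_\infty$ and $\chi_\infty$ from it by the same formulas. The bulk susceptibilities at density $\rho>0$ are
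$$X_S^{\rm GC}(\rho,g)=\chi_\infty(\bar z),\ \text{ where }\rho_\infty(\bar z)=\rho,\qquad\quad X_S^{\rm C}(\rho,g)=\lim_{L\to\infty,\ N/L^3\to\rho}\chi^{\rm can}_{L,N}.$$
We write $X_s$ when $S=\{s\}$ and $X_{\rm full}$ when $S=\{+,-\}$.

### 1.2 Previous work

Savoie [9, Theorem 1.1] assumes that $V$ is also Hölder continuous with exponent $\theta\in(0,1]$. His theorem makes three assertions.

- **(S1)** For small $h$, the limit $X^{\rm C}_s(\rho,g)$ exists.
- **(S2)** For small $h$, $X^{\rm C}_s(\rho,g)=X^{\rm GC}_s(\rho,g)$.
- **(S3)** As $h\downarrow0$, $\ \sum_s X_s^{\rm GC}(\rho/2,g)=\big(\frac{g^2}{16}-\frac1{12}\big)\rho\beta h^2+o(h^2)$.

Through (S2), he identifies the sum in (S3) with the corresponding canonical sum. His remainder is $O(h^{2+\theta(1-\alpha)})$ for every $\alpha\in(0,1)$.

I know of no other proof. Savoie's starts from the thermodynamic limit and the resolvent formulas of Briet and Savoie [2], which rest on magnetic perturbation theory. It then constructs an approximate resolvent from a partition of unity and estimates the errors. Finally it changes ensemble by adapting Cornean's saddle-point analysis [4]. Earlier, Angelescu, Bundaru and Nenciu [1] treated the grand-canonical gas with $V=0$.

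**A necessary correction.** Assertion (S2) is false for $g\ne0$. If all $N$ spins equal $s$, the spin term multiplies $Z_N(b)$ by $e^{-s\beta\gamma hbN}$. It therefore adds a linear function of $b$ to $\log Z_N$, so $X_s^{\rm C}$ does not depend on $g$. The right side of (S3) does depend on $g$.

The error in [9] is the claim that the fixed-spin pressure and density are even in $b$, which is used to prove its Lemma 3.5. In fact $b\mapsto-b$ exchanges the two spins. To obtain the Pauli term canonically, one must fix the total particle number and let the spin populations vary. This is the ensemble $S=\{+,-\}$, which is also defined in [9, §1.4].

### 1.3 The theorem

**Theorem.** *Let $V$ be bounded, Borel and periodic, and let $\rho>0$. Put $\lambda=h\sqrt{2\pi\beta}$, and suppose that $h$ is so small that*
$$8\rho\lambda^3e^{\beta M}\le1. \tag{1}$$
*Then $X_S^{\rm GC}(\rho,g)$ and $X_S^{\rm C}(\rho,g)$ exist for each $S$, and the following hold.*

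**(a)** *For the spin-½ gas,*
$$X^{\rm C}_{\rm full}(\rho,g)=X^{\rm GC}_{\rm full}(\rho,g)=\sum_{s=\pm}X^{\rm GC}_s(\rho/2,g).$$

**(b)** *For a fixed spin,*
$$X_s^{\rm C}(\rho,g)=X_s^{\rm GC}(\rho,0)=X_s^{\rm GC}(\rho,g)-\tfrac{g^2}{16}\beta h^2\,\bar z\rho_\infty'(\bar z),\qquad\text{with }\ \bar z\rho'_\infty(\bar z)>0.$$

**(c)** *For each $S$, as $h\downarrow0$,*
$$X_S^{\rm GC}(\rho,g)=\Big(\frac{g^2}{16}-\frac1{12}\Big)\rho\beta h^2+R(h),\qquad R(h)=o(h^2).$$
*If $V$ is $\theta$-Hölder, then $R(h)=O(h^{2+2\theta})$.*

This gives (S1) and (S3) for every $g$. It gives (S2) for $g=0$, the only case in which it is true, and the exact discrepancy otherwise. By (c), the expansion (S3) also holds for unequal spin densities. With the units restored, (a) and (c) give the intended conclusion of [9]: the canonical susceptibility of the spin-½ gas is
$$-\frac13\Big(\frac q{2c}\Big)^2\rho\beta h^2+\frac{g^2}4\Big(\frac q{2c}\Big)^2\rho\beta h^2+o(h^2).$$
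It vanishes as $h\downarrow0$, which is the Bohr–van Leeuwen theorem in linear response.

**What is new.** The main contribution is the proof in §§2–4. At fixed density the fugacity is $O(h^3)$, so one power series in $z$ contains everything we need.

- Its coefficients have thermodynamic limits by dominated convergence.
- The canonical susceptibility is the same series with $Z_{N-k}/Z_N$ in place of $z^k$.
- Its first coefficient gives the semiclassical expansion.

No resolvent estimates, partitions of unity or contour integrals occur, and no result of [1, 2, 4, 9] is used. The correction (b), the removal of the Hölder assumption and the sharper remainder are by-products. Section 5, which is not needed for the theorem, finds the next term of the expansion, a problem left open in [9, §1.6].

The ingredients are classical. Macris, Martin and Pulé [7, 8] used Brownian bridges to study orbital magnetism. The description of $Z_n$ by symmetric functions is standard [10]. The lemma in §3 is a form of Darroch's theorem [5] on the mean and mode of a sum of Bernoulli variables, and we prove it in full.

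## 2. The fugacity series

Adding a constant to $V$ rescales $z$ and multiplies $Z_n$ by a factor independent of $b$. It changes neither $X^{\rm C}_S$ nor $X^{\rm GC}_S$. We therefore assume $0\le V\le M$. Then $H_L(b)\ge0$, so $y_j(b)\le e^{\beta h|\gamma b|}$.

### The Brownian bridge

Let $\omega=(\omega_1,\omega_2,\omega_3)$ be a standard Brownian bridge on $[0,1]$, with $\omega(0)=\omega(1)=0$. For a function $f$ on $[0,1]$, write $\bar f=\int_0^1f$. The Lévy area of the bridge is
$$A=\int_0^1\mathbf a(\omega)\cdot d\omega=\int_0^1\omega_1\,d\omega_2 .$$
Write $\omega_2(u)=\mathsf B(u)-u\mathsf B(1)$, where $\mathsf B$ is a Brownian motion independent of $\omega_1$. Then $A=\int_0^1(\omega_1-\bar\omega_1)\,d\mathsf B$. So, given $\omega_1$, the variable $A$ is a centred Gaussian with variance
$$Q=\int_0^1(\omega_1-\bar\omega_1)^2du=\frac12\int_0^1\!\!\int_0^1(\omega_1(u)-\omega_1(v))^2\,du\,dv .$$
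Hence $A$ has moments of all orders, and
$$\mathbb EA^2=\mathbb EQ=\frac12\int_0^1\!\!\int_0^1\big(|u-v|-|u-v|^2\big)\,du\,dv=\frac1{12}. \tag{2}$$

We use the **Feynman–Kac–Itô formula** in the following form; see [3, Proposition 2.9 and §6]. For bounded Borel $V$ and $\tau>0$, the operator $e^{-\tau H_L(b)}$ has a continuous integral kernel, whose value at $(x,x)$ is
$$(2\pi h^2\tau)^{-3/2}\;\mathbb E\Big[e^{-i\tau hbA}\,F_\tau(x,\omega)\,\mathbf 1\{x+h\sqrt\tau\,\omega\subset\Lambda_L\}\Big],$$
where
$$F_\tau(x,\omega)=\exp\Big(-\tau\int_0^1V\big(x+h\sqrt\tau\,\omega(u)\big)\,du\Big).$$
This is the usual formula after Brownian scaling. The magnetic phase does not depend on $x$, because the constant vector $\mathbf a(x)$ integrates to zero around a closed loop.

### The thermodynamic limit

For $k\ge1$, define
$$W_{k,L}=L^{-3}\int_{\Lambda_L}F_{k\beta}(x,\omega)\,\mathbf 1\{x+h\sqrt{k\beta}\,\omega\subset\Lambda_L\}\,dx,\qquad W_{k,\infty}=\int_\Omega F_{k\beta}(x,\omega)\,dx .$$
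These lie in $[0,1]$. For a fixed path, the indicator removes only a boundary layer of volume $O(L^2)$, and $F_{k\beta}$ is bounded and periodic in $x$. Therefore $W_{k,L}\to W_{k,\infty}$ for every path.

Put $t_{k,L}(b)=L^{-3}\sum_jy_j(b)^k$. The trace of a positive operator with continuous kernel is the integral of its diagonal. Taking real parts gives
$$t_{k,L}(b)=\frac1{\lambda^3k^{3/2}}\sum_{s\in S}e^{-sk\beta h\gamma b}\;\mathbb E\big[\cos(k\beta hbA)\,W_{k,L}\big]. \tag{3}$$
Define $t_{k,\infty}$ by the same formula. By (2) and dominated convergence, these functions are $C^2$, and for $m=0,1,2$,
$$t^{(m)}_{k,L}(b)\xrightarrow[L\to\infty]{} t^{(m)}_{k,\infty}(b),\qquad |t^{(m)}_{k,L}(b)|\le Ck^2e^{k\beta h|\gamma b|},$$
with $C$ independent of $k$, $L$ and $b$.

For $0\le z<e^{-\beta h|\gamma b|}$, expanding $\log(1+zy_j)$ gives
$$\beta P_L(z,b)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\,t_{k,L}(b)\,z^k. \tag{4}$$
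The bounds above allow us to differentiate and to let $L\to\infty$ term by term. So $P_\infty$ exists in this region, and the limit commutes with $\partial_b^2$ and with all $z$-derivatives. In particular, for $0\le z<1$ and $L\le\infty$,
$$\rho_L(z)=\frac{|S|}{\lambda^3}\sum_{k\ge1}\frac{(-1)^{k-1}}{k^{3/2}}\,\mathbb E[W_{k,L}]\,z^k, \tag{5}$$
$$\chi_L(z)=\sum_{k\ge1}c_{k,L}z^k,\qquad c_{k,L}=\frac{|S|\beta h^2}{\lambda^3}\,\frac{(-1)^{k-1}}{k^{1/2}}\,\mathbb E\big[(\gamma^2-A^2)W_{k,L}\big]. \tag{6}$$
The coefficients $c_{k,L}$ are bounded uniformly in $k$ and $L$, and $c_{k,L}\to c_{k,\infty}$.

### The fugacity

At $b=0$ we have $y_j\le1$ and
$$\rho_L(z)=L^{-3}\sum_j\frac{zy_j}{1+zy_j}. \tag{7}$$
Thus $\rho_L$ is increasing on $[0,\infty)$. For $0\le z<1$,
$$\rho_L'(z)=L^{-3}\sum_j\frac{y_j}{(1+zy_j)^2}\ge\frac14t_{1,L}(0).$$
Let $L\to\infty$ and use $W_{1,\infty}\ge e^{-\beta M}$. This gives $\rho_\infty'\ge\frac14\lambda^{-3}e^{-\beta M}$ on $[0,1)$. Since $\rho_\infty(0)=0$, condition (1) shows that $\rho_\infty(\bar z)=\rho$ has exactly one solution in $[0,1)$, and
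$$0<\bar z\le4\rho\lambda^3e^{\beta M}\le\tfrac12 . \tag{8}$$
Monotonicity of the functions $\rho_L$ excludes any solution with $z\ge1$. Hence $X_S^{\rm GC}(\rho,g)$ is well defined.

## 3. The canonical ensemble: proof of (a) and (b)

The following lemma says that $Z_{n-1}/Z_n$ is a fugacity for which the mean particle number lies between $n-1$ and $n$.

**Lemma.** *Let $y_1,y_2,\dots$ be positive and summable, with elementary symmetric functions $Z_n$. For $n\ge1$, the ratio $r_n=Z_{n-1}/Z_n$ satisfies*
$$n-1\le\sum_j\frac{r_ny_j}{1+r_ny_j}\le n .$$

*Proof.* Fix $j$. Let $e_m$ be the elementary symmetric functions of the variables other than $y_j$, with $e_0=1$ and $e_{-1}=0$. Then $Z_m=e_m+y_je_{m-1}$.

We have Newton's inequality $e_{n-2}e_n\le e_{n-1}^2$. Indeed, a monomial of the left side in which exactly $2p$ variables have exponent one has coefficient $\binom{2p}{p-1}$ on the left and $\binom{2p}p$ on the right. Consequently
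$$\frac{e_{n-2}}{e_{n-1}}\le r_n=\frac{e_{n-1}+y_je_{n-2}}{e_n+y_je_{n-1}}\le\frac{e_{n-1}}{e_n}.$$
Applying the increasing map $r\mapsto ry_j/(1+ry_j)$ gives
$$\frac{y_je_{n-2}}{Z_{n-1}}\le\frac{r_ny_j}{1+r_ny_j}\le\frac{y_je_{n-1}}{Z_n}.$$
Now $y_je_{m-1}$ is the sum of the monomials of $Z_m$ that contain $y_j$, so its sum over $j$ is $mZ_m$. Summing over $j$ proves the lemma. ∎

**Suppose first that $S=\{+,-\}$ or that $g=0$.** By (3), every $t_{k,L}$ is then even in $b$. By (4), we have an identity of power series in $z$:
$$\sum_{n\ge0}Z_n(b)z^n=\exp\Big(L^3\sum_{k\ge1}\frac{(-1)^{k-1}}k\,t_{k,L}(b)z^k\Big).$$
Thus $Z_n$ is a polynomial in $t_{1,L},\dots,t_{n,L}$, so it is $C^2$ and even. Differentiate twice at $b=0$, coefficient by coefficient. The first derivatives vanish, so
$$\sum_nZ_n''(0)z^n=\beta L^3\,\chi_L(z)\sum_nZ_n(0)z^n .$$
Compare the coefficients of $z^N$, and put $r_n=Z_{n-1}(0)/Z_n(0)$. We obtain the exact formula
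$$\chi^{\rm can}_{L,N}=\sum_{k=1}^Nc_{k,L}\frac{Z_{N-k}(0)}{Z_N(0)}=\sum_{k=1}^Nc_{k,L}\;r_Nr_{N-1}\cdots r_{N-k+1}. \tag{9}$$

By the lemma and (7),
$$\frac{n-1}{L^3}\le\rho_L(r_n)\le\frac n{L^3}.$$
Let $L\to\infty$ with $N/L^3\to\rho$. Fix an integer $i\ge0$ and numbers $0<z_-<\bar z<z_+<1$. Since $\rho_\infty(z_-)<\rho<\rho_\infty(z_+)$, for large $L$ we have
$$\rho_L(z_-)<\frac{N-i-1}{L^3},\qquad \frac N{L^3}<\rho_L(z_+).$$
As $\rho_L$ is increasing, it follows that $r_{N-i}>z_-$, and that $r_n<z_+$ for all $1\le n\le N$.

Hence $r_{N-i}\to\bar z$ for each fixed $i$. The $k$-th term of (9) therefore tends to $c_{k,\infty}\bar z^k$. For all large $L$ it is bounded by $Cz_+^k$, simultaneously for all $k$. Dominated convergence gives
$$X^{\rm C}_S(\rho,g)=\chi_\infty(\bar z)=X^{\rm GC}_S(\rho,g).$$
This proves the first equality in (a). The second holds because (5) and (6) depend on $S$ only through the factor $|S|$.

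**Now let $S=\{s\}$, with any $g$.** As noted in §1.2, $\chi^{\rm can}_{L,N}$ does not depend on $g$. By the case $g=0$, its limit exists and equals $X^{\rm GC}_s(\rho,0)$. By (5), $\bar z$ does not depend on $g$ either. The part of (6) that contains $\gamma$ is $\gamma^2\beta h^2z\rho_L'(z)$, and we have shown that $\rho_\infty'>0$. This proves (b). ∎

## 4. The semiclassical limit: proof of (c)

By (8), $\bar z=O(h^3)$. The expectations in (5) and (6) are bounded uniformly in $k$ and $h$. Put $W=W_{1,\infty}$, so that $W\ge e^{-\beta M}$. Dividing (6) by (5) at $L=\infty$ and $z=\bar z$ gives
$$\frac{X_S^{\rm GC}(\rho,g)}{\rho\beta h^2}=\frac{\mathbb E[(\gamma^2-A^2)W]+O(\bar z)}{\mathbb EW+O(\bar z)}=\gamma^2-\frac{\mathbb E[A^2W]}{\mathbb EW}+O(h^3).$$
Let $w=\int_\Omega e^{-\beta V}dx$. Since $w$ is a constant and $\mathbb EA^2=\frac1{12}$, this becomes
$$\frac{R(h)}{\rho\beta h^2}=\frac{\mathbb E\big[(A^2-\frac1{12})(w-W)\big]}{\mathbb EW}+O(h^3). \tag{10}$$

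It remains to estimate $w-W$. Put $\varepsilon=h\sqrt\beta$ and $U(u)=\beta V(x+\varepsilon\omega(u))$. By definition, $W=\int_\Omega e^{-\bar U}dx$. By periodicity, $w=\int_\Omega\int_0^1e^{-U(u)}du\,dx$. Expand $e^{-U(u)}$ about $\bar U$. The linear term integrates to zero in $u$, so
$$w-W=\frac12\int_\Omega\int_0^1e^{-\xi}\,\big(U(u)-\bar U\big)^2\,du\,dx, \tag{11}$$
where $\xi\ge0$ lies between $U(u)$ and $\bar U$. The mean minimises the mean square deviation, so we may replace $\bar U$ by $\beta V(x)$ in an upper bound:
$$0\le w-W\le\frac{\beta^2}2\int_0^1\big\|V(\cdot+\varepsilon\omega(u))-V\big\|^2_{L^2(\Omega)}\,du. \tag{12}$$

The right side is at most $\beta^2M^2/2$. It tends to zero for every path, because translations are continuous in $L^2(\mathbb R^3/\mathbb Z^3)$. Dominated convergence in (10) gives $R(h)=o(h^2)$.

If $V$ is $\theta$-Hölder, the right side of (12) is at most $Ch^{2\theta}\max_u|\omega(u)|^{2\theta}$. Both $A$ and $\max|\omega|$ have moments of all orders, so (10) gives $R(h)=O(h^{2+2\theta})$. This completes the proof of the theorem. ∎

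## 5. Complement: the next term

**Proposition.** *If $V$ is periodic and Lipschitz, then*
$$R(h)=\frac{\rho\beta^4h^4}{720}\,\big\langle(\partial_1V)^2+(\partial_2V)^2\big\rangle+o(h^4),\qquad\text{where }\ \langle f\rangle=\frac1w\int_\Omega f\,e^{-\beta V}dx .$$

*Proof.* Put $\eta=\omega-\bar\omega$ and $Q_{ij}=\int_0^1\eta_i\eta_j\,du$. By Rademacher's theorem, $V$ is differentiable at almost every $x$. At such a point, as $\varepsilon\to0$,
$$\varepsilon^{-1}\big(U(u)-\bar U\big)\to\beta\,\nabla V(x)\cdot\eta(u),\qquad \xi\to\beta V(x).$$
The quotient is bounded by $C\max|\omega|$. By (10), (11) and dominated convergence,
$$\frac{R(h)}{\rho\beta h^2\varepsilon^2}\longrightarrow\frac{\beta^2}2\sum_{i,j=1}^3\langle\partial_iV\,\partial_jV\rangle\operatorname{Cov}(A^2,Q_{ij}).$$

For $i\ne j$ the covariance vanishes, by the symmetry $\omega_i\mapsto-\omega_i$. For $i=j=3$ it vanishes by independence. The two remaining covariances are equal by symmetry. Since $Q_{11}=Q=\mathbb E[A^2\mid\omega_1]$, their common value is $\operatorname{Var}Q$.

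The centred Gaussian process $\eta_1$ has covariance
$$K(u,v)=\tfrac1{12}-\tfrac12|u-v|\big(1-|u-v|\big).$$
Hence $\operatorname{Var}Q=2\int_0^1\!\int_0^1K^2\,du\,dv=\frac1{360}$. Substituting $\varepsilon^2=\beta h^2$ finishes the proof. ∎

In particular, the remainder in (c) is optimal for $\theta=1$. For $V\in C^2$, integration by parts gives $\beta\langle(\partial_iV)^2\rangle=\langle\partial_i^2V\rangle$. The coefficient then agrees with the one that Jennings and Bhaduri [6] derived for the Boltzmann gas from the Wigner–Kirkwood expansion, as quoted in [9, §1.6].

## References

1. N. Angelescu, M. Bundaru, G. Nenciu, *On the Landau diamagnetism*, Commun. Math. Phys. 42 (1975), 9–28.
2. P. Briet, B. Savoie, *A rigorous approach to the magnetic response in disordered systems*, Rev. Math. Phys. 24 (2012), 1250022.
3. K. Broderix, D. Hundertmark, H. Leschke, *Continuity properties of Schrödinger semigroups with magnetic fields*, Rev. Math. Phys. 12 (2000), 181–225; arXiv:math-ph/9808004.
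4. H. D. Cornean, *On the magnetization of a charged Bose gas in the canonical ensemble*, Commun. Math. Phys. 212 (2000), 1–27; arXiv:math-ph/0605012.
5. J. N. Darroch, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 35 (1964), 1317–1321.
6. B. K. Jennings, R. K. Bhaduri, Phys. Rev. B 14 (1976), 1202.
7. N. Macris, Ph. A. Martin, J. V. Pulé, *Diamagnetic currents*, Commun. Math. Phys. 117 (1988), 215–241.
8. N. Macris, Ph. A. Martin, J. V. Pulé, *Large volume asymptotics of Brownian integrals and orbital magnetism*, Ann. Inst. H. Poincaré Phys. Théor. 66 (1997), 147–183.
9. B. Savoie, *A rigorous proof of the Bohr–van Leeuwen theorem in the semiclassical limit*, arXiv:1403.2834. All statements and numbering refer to the arXiv text.
10. H.-J. Schmidt, J. Schnack, *Partition functions and symmetric polynomials*, Amer. J. Phys. 70 (2002), 53–57; arXiv:cond-mat/0104293.
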